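\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\V}{\mathcal{V}}
\begin{document}

\begin{center}
{\bf Nearly equal length spectra and the topology\\ of hyperbolic 3-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Butt has shown that marked length spectrum rigidity is stable for closed hyperbolic manifolds: nearly equal spectra force a near isometry. We settle the corresponding question for convex co-compact hyperbolic 3-manifolds with incompressible boundary. Stability fails, even topologically: all the homeomorphism types in a given homotopy type carry hyperbolic structures whose marked length spectra agree to within a factor $1+\epsilon$. Short geodesics are the only obstruction. Given a lower bound on the injectivity radius, nearly equal spectra force a nearly isometric diffeomorphism, however large the convex cores may be.
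\end{abstract}

\noindent{\bf Introduction}

Call a compact, connected, orientable 3-manifold $M$ \emph{admissible} if its interior has a hyperbolic structure and its boundary is non-empty, incompressible and made of surfaces of genus at least two. Put $\Gamma=\pi_1(M)$, and let $CC(\Gamma)$ be the space of conjugacy classes of faithful convex co-compact representations of $\Gamma$ in $PSL_2(\mathbb C)$. For $\rho\in CC(\Gamma)$ the manifold $N_\rho=\HH/\rho(\Gamma)$ is homotopy equivalent to $M$, but it need not be homeomorphic to the interior of $M$. The components of $CC(\Gamma)$ correspond to the marked homeomorphism types that occur (see \cite{CM}).

Let $\ell_\rho(g)$ be the translation length of $\rho(g)$. The function $\ell_\rho$, the \emph{marked length spectrum}, determines $N_\rho$ up to isometry \cite{Kim}. To ask whether this rigidity is stable, one compares two spectra by the following symmetric version of Thurston's metric:
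\[ D(\rho,\rho')=\sup_{g\neq 1}\left|\log\frac{\ell_\rho(g)}{\ell_{\rho'}(g)}\right|. \]
If $D(\rho,\rho')$ is small, in terms of $\Gamma$ alone, must $N_\rho$ and $N_{\rho'}$ be nearly isometric? Must they at least be homeomorphic?

For closed manifolds the analogous questions have positive answers. Butt proved that a closed negatively curved manifold of dimension at least three whose spectrum is close to that of a locally symmetric one is nearly isometric to it \cite{Butt1}, and she proved a version for surfaces \cite{Butt2}. Cantrell and Reyes have studied approximate rigidity in coarse geometry \cite{CR}. In infinite volume there are two new difficulties. The fundamental group no longer determines the topology, and the convex cores can be arbitrarily large even when no geodesic is short. We know of no earlier answer to either question in this setting.

The closest results concern the algebraic topology, in which each length converges separately. Anderson and Canary \cite{AC1} found components of $CC(\Gamma)$ whose closures meet, by attaching one collection of $I$-bundles to a solid torus in different orders. Holt \cite{Holt} made a single collection serve for all the orders at once. Anderson, Canary and McCullough \cite{ACM} proved that two closures meet exactly when the types differ by a special kind of homotopy equivalence, a primitive shuffle. These results give no bound on the ratio of all lengths simultaneously.

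We show that both questions have negative answers, and that with respect to $D$ \emph{any} two components of $CC(\Gamma)$ are at distance zero. We also show that both answers become positive once the injectivity radius is bounded below. Section I gives examples and the precise statements. Section II collects the results we quote and proves two lemmas. Sections III and IV contain the proofs of the two theorems.

\medskip
\noindent{\bf I: Examples and statements}

Let $F_j$ be the orientable surface of genus $j$ with one boundary circle, for $j=1,\dots,4$. On the boundary of a solid torus take four parallel annuli, each winding $q\geq1$ times along the core, and glue the annuli $\partial F_j\times I$ to them. The homotopy type of the resulting admissible manifold does not depend on the order of gluing. For the cyclic order $(1,2,3,4)$ the boundary components have genera $3,5,7,5$, while for $(1,2,4,3)$ they have genera $3,6,7,4$. So the two manifolds are not homeomorphic. When $q=1$ these are examples of Anderson and Canary. When $q>1$ the corresponding components have disjoint closures, by \cite{ACM}. Theorem A applies to every $q$.

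Let $\mathcal A(M)$ be the set of marked oriented homeomorphism types homotopy equivalent to $M$. Let $\Theta(\rho)\in\mathcal A(M)$ be the type of $N_\rho$, and put $\sys(\rho)=\inf_{g\neq1}\ell_\rho(g)$.

\noindent{\bf Theorem A.} {\it Let $M$ be admissible and let $\epsilon>0$. There is a family $(\rho_a)_{a\in\mathcal A(M)}$ in $CC(\Gamma)$ such that $\Theta(\rho_a)=a$ and $D(\rho_a,\rho_b)\leq\epsilon$ for all $a,b\in\mathcal A(M)$.}

\noindent{\bf Theorem B.} {\it Let $M$ be admissible and let $s,\eta>0$. There is $\epsilon=\epsilon(M,s,\eta)>0$ with the following property. If $\rho,\rho'\in CC(\Gamma)$ satisfy $\sys(\rho)\geq s$ and $D(\rho,\rho')\leq\epsilon$, then there is a $(1+\eta)$-bi-Lipschitz diffeomorphism $N_\rho\to N_{\rho'}$, possibly reversing orientation, which induces $\rho'\circ\rho^{-1}$.}

By Theorem A, the dependence on $s$ cannot be removed if some homotopy equivalence from $M$ to an admissible manifold is not homotopic to a homeomorphism. Our proof of Theorem B is by compactness and gives no value for $\epsilon$.

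\medskip
\noindent{\bf II: Preliminaries}

\noindent{\bf Definitions}

An element of $\mathcal A(M)$ is represented by a homotopy equivalence $h:M\to M'$ to an oriented admissible manifold. Two such are identified if they differ, up to homotopy, by an orientation preserving homeomorphism. We write $AH(G)$ for the space of conjugacy classes of discrete faithful representations of a group $G$ in $PSL_2(\mathbb C)$, with the algebraic topology. A \emph{compact core} of $N_\rho$ is a compact 3-dimensional submanifold whose inclusion is a homotopy equivalence. For $\rho\in AH(\Gamma)$, the type $\Theta(\rho)$ is that of any compact core. The \emph{mirror image} $\bar\rho$ is the complex conjugate of $\rho$, and $\ell_{\bar\rho}=\ell_\rho$.

For a closed oriented surface $S$ of genus at least two, $\mathcal T(S)$ is the space of marked hyperbolic structures on $S$, with the Teichm\"uller metric $d_T$. We write $Q(X,X^*)$ for the quasifuchsian representation whose conformal boundary consists of $X$ and $X^*$, with $X$ on the positively oriented side. Its mirror image is $Q(X^*,X)$.

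\noindent{\bf Pages and solid tori}

\noindent{\bf Theorem 1} (Johannson \cite{Jo}, Thurston; see \cite{Mo,CM}). {\it An admissible manifold $M$ contains a finite, possibly empty, disjoint union $\V$ of solid tori, whose frontier consists of essential annuli, with the following properties.}
\begin{enumerate}
\item {\it Let $W$ be a component of $\overline{M-\V}$ and put $P=W\cap\V$. Either $W$ is an $I$-bundle over a compact surface $F$ with $\chi(F)<0$ and $P$ is the preimage of $\partial F$, or $W-P$ has a complete hyperbolic metric of finite volume with totally geodesic boundary.}
\item {\it Every homotopy equivalence from $M$ to an admissible manifold $M'$ is homotopic to a map $h$ such that, for some disjoint union $\V'\subset M'$ of solid tori, $h^{-1}(\V')=\V$, the restriction $\V\to\V'$ is a homotopy equivalence, and the restriction $\overline{M-\V}\to\overline{M'-\V'}$ is a homeomorphism.}
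\end{enumerate}

To obtain this from the usual formulation, let $\V$ consist of collars of the frontier annuli of the characteristic submanifold, together with the solid torus components of that submanifold and of its complement. Johannson's theorem makes $h$ a homeomorphism off the characteristic submanifold. On each remaining $I$-bundle, $h$ is homotopic to a homeomorphism by the corresponding fact for surfaces, and this homotopy can be absorbed in the collars.

We call the manifolds $W$ the \emph{pages} of $M$. A component $V$ of $\V$ has some number $n=n(V)$ of frontier annuli, and they all wind the same number $q=q(V)\geq1$ of times along its core.

\noindent{\bf Results on Kleinian groups}

\noindent{\bf Theorem 2} (Thurston \cite[Theorems 0.1 and 0.3]{Th3}; see also \cite{MS}). {\it As $\rho$ ranges over $AH(\Gamma)$, the cores of the frontier annuli of $\V$ have bounded translation length. The restriction of $\rho$ to the fundamental group of any page that is not an $I$-bundle remains bounded up to conjugacy.}

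In the next two theorems, $G$ is the fundamental group of an admissible manifold. This includes closed surface groups.

\noindent{\bf Theorem 3} (Kim \cite{Kim}). {\it If $\rho,\rho'\in AH(G)$ and $\ell_\rho=\ell_{\rho'}$, then $\rho'=\rho$ or $\rho'=\bar\rho$.}

\noindent{\bf Theorem 4} (Anderson--Canary \cite{AC2}; see also \cite{Ev,ACM}). {\it Suppose that discrete faithful representations $\rho_n$ of $G$ converge to $\rho$, and that $\rho(G)$ contains no parabolics. Then the convergence is strong, the limit sets converge in the Hausdorff topology, and $\Theta(\rho_n)=\Theta(\rho)$ for all large $n$.}

\noindent{\bf Theorem 5} (Marden \cite{Ma}; Reimann and Thurston, see \cite{Mc}). {\it Let $\rho,\rho'\in CC(\Gamma)$, and let $f$ be an orientation preserving homeomorphism between $N_\rho$ and $N_{\rho'}$, with their conformal boundaries attached, which induces $\rho'\circ\rho^{-1}$. If $f$ is homotopic on the boundary to a $K$-quasiconformal map, then $\rho$ and $\rho'$ are $K$-quasiconformally conjugate. Moreover $\rho'\circ\rho^{-1}$ is then induced by a $K^{3/2}$-bi-Lipschitz diffeomorphism.}

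\noindent{\bf Theorem 6} (Thurston; see \cite[Appendix B]{BP}). {\it Let $X$ be an orientable hyperbolic 3-manifold of finite volume, and choose an essential simple closed curve $c_i$ on a cross-section of each cusp. The functions $\mathrm{tr}^2(c_i)$ are local holomorphic coordinates on the character variety of $\pi_1(X)$ at the complete structure.}

\noindent{\bf Two lemmas}

The first lemma is a standard estimate for broken geodesics.

\noindent{\bf Lemma 1.} {\it For each $\theta\in(0,\pi]$ there are constants $L_0$ and $c$ with the following property. Let $p_0,\dots,p_{k+1}$ be the vertices of a broken geodesic in $\HH$, with consecutive vertices distinct. Suppose that the angles at $p_1,\dots,p_k$ are at least $\theta$, and that $d(p_i,p_{i+1})\geq L_0$ for $1\leq i\leq k-1$. Then $p_0\neq p_{k+1}$ and}
\[ d(p_0,p_{k+1})\geq\sum_{i=0}^k d(p_i,p_{i+1})-kc. \]

\noindent{\bf Proof.} Choose $L_0$ so that, in any triangle, if a side of length at least $L_0$ has an angle at least $\theta/2$ at one end, then it has an angle at most $\theta/2$ at the other. We claim that $p_i\neq p_0$ and $\angle\,p_0p_ip_{i+1}\geq\theta/2$ for $1\leq i\leq k$. This is given for $i=1$. If it holds for some $i<k$, then $p_{i+1}\neq p_0$ and $\angle\,p_0p_{i+1}p_i\leq\theta/2$. So $\angle\,p_0p_{i+1}p_{i+2}\geq\theta-\theta/2$, which proves the claim. In particular $p_{k+1}\neq p_0$.

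If two sides of lengths $a,b$ meet at an angle $\gamma$, the third side has length $t$ with
\[ \cosh t=\cosh(a+b)\sin^2(\gamma/2)+\cosh(a-b)\cos^2(\gamma/2). \]
For $\gamma\geq\theta/2$ this gives $t\geq a+b-c$, where $c=\log\bigl(2/\sin^2(\theta/4)\bigr)$. Apply this to each triangle $p_0p_ip_{i+1}$. $\Box$

The second lemma gives each page a convex shape with short, sharp edges. The doubling argument is that of Bonahon and Otal \cite{BO} and of Choi and Series \cite{CS}.

\noindent{\bf Lemma 2.} {\it Let $W$ be a page and let $\delta>0$. For all sufficiently small $\lambda>0$ there are a complete hyperbolic 3-manifold $N_W$ and a compact convex set $C_W\subset N_W$ carrying its fundamental group, as follows.}
\begin{enumerate}
\item {\it If $W$ is an $I$-bundle over $F$, then $C_W$ is a totally geodesic copy of $F$. Otherwise $C_W$ is obtained from $W$ by collapsing each annulus of $P$ to its core, and $\partial C_W$ is totally geodesic away from these cores.}
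\item {\it The curve $e_A\subset C_W$ corresponding to an annulus $A$ of $P$ is a closed geodesic of length $\lambda$ with trivial rotational holonomy. The dihedral angle of $C_W$ along it is less than $\delta$.}
\end{enumerate}

We call the curves $e_A$ \emph{edges}. For an $I$-bundle their dihedral angle is zero.

\noindent{\bf Proof.} For an $I$-bundle, give $F$ a hyperbolic metric with geodesic boundary components of length $\lambda$. Extend its holonomy to $\HH$ by orientation preserving isometries.

Otherwise, regard $W-P$ as an orbifold $O$ with mirrored boundary. Let $H$ be its fundamental group and $\sigma_0$ its holonomy. Let $H^+$ be the orientation preserving subgroup, which is the fundamental group of the double of $W-P$. If $P$ is empty we take $C_W=W$, so suppose it is not. The $i$th cusp group of $O$ is generated by the core $c_i$ of an annulus of $P$ and two reflections $r_i,r_i'$ which commute with $c_i$. By Theorem 6 there are representations $\sigma_\lambda$ of $H^+$, tending to $\sigma_0$ as $\lambda\to0$, with $\mathrm{tr}^2\sigma_\lambda(c_i)=4\cosh^2(\lambda/2)$ for every $i$.

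We extend $\sigma_\lambda$ to $H$. Fix a reflection $j\in H$ and put $J=\sigma_0(j)$. The element $jc_ij$ is conjugate to $c_i$ by $jr_i\in H^+$, and the prescribed traces are real. So the representation $g\mapsto J\sigma_\lambda(jgj)J$ has the same coordinates as $\sigma_\lambda$, and it too is close to $\sigma_0$. Hence there is an isometry $J_\lambda$ close to $J$ with $\sigma_\lambda(jgj)=J_\lambda\sigma_\lambda(g)J_\lambda^{-1}$. Its square centralizes $\sigma_\lambda(H^+)$ and so is trivial. Thus $\sigma_\lambda$ extends to $H$. Being close to $\sigma_0$, the extension sends reflections to reflections.

Cut off the cusps of $O$ along horospherical annuli. By the Ehresmann--Thurston principle, $\sigma_\lambda$ is the holonomy of a nearby hyperbolic structure on the truncated orbifold, so the mirrors remain totally geodesic. The reflections $\sigma_\lambda(r_i)$ and $\sigma_\lambda(r_i')$ commute with the translation $\sigma_\lambda(c_i)$. Their planes are distinct, and so they meet exactly in its axis. As $\lambda\to0$, the axis tends to the original parabolic fixed point. So the truncating annulus develops to a strip between the two planes, which is transverse to the perpendiculars from the axis and subtends an angle tending to zero.

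Fill in the wedge between the strip and the axis, modulo $c_i$. The result is a compact hyperbolic manifold $C_W$ with locally convex boundary. Its universal cover therefore develops onto a convex subset of $\HH$, and we let $N_W$ be the quotient of $\HH$ by its holonomy group. $\Box$

\medskip
\noindent{\bf III: The proof of Theorem A}

The idea is to collapse each solid torus of $\V$ to a short circle. This gives a singular space $Y$ which does not remember how the pages were arranged around the solid tori. We then embed $Y$ in a hyperbolic manifold of each marked type, changing lengths very little. Separating pages by shortening the curves that bind them goes back to Canary, Minsky and Taylor \cite{CMT}. Singular spaces of this kind were used by Storm \cite{St} to study volume.

Let $m$ be the largest of the numbers $n(V)q(V)$, or $1$ if $\V$ is empty. Put $\theta=\pi/m$ and $\delta=\theta/2$, and let $L_0$ and $c$ be the constants of Lemma 1. These depend only on $M$. Take $\lambda$ small, and apply Lemma 2 to every page.

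\noindent{\bf Step 1:} {\it The space $Y$}

Let $\pi_W:W\to C_W$ be the collapsing map, or the bundle projection. On each annulus $A$ of $P$ it is an interval bundle $A\to e_A$. For each component $V$ of $\V$, let $Z_V$ be a circle of length $\lambda/q(V)$. Choose a homotopy equivalence $\pi_V:V\to Z_V$ whose restriction to each frontier annulus $A$ is $\pi_W$ followed by a local isometry $e_A\to Z_V$. Glue the sets $C_W$ to the circles $Z_V$ by these local isometries, and give the result $Y$ its path metric.

The maps $\pi_W$ and $\pi_V$ define a homotopy equivalence $\pi:M\to Y$. The universal cover $\widetilde Y$ is a tree of copies of the convex sets $\widetilde C_W$, which we call \emph{sheets}, joined along the lines covering the $Z_V$. Exactly $n(V)q(V)$ sheets meet along a line over $Z_V$. For $g\in\Gamma$ and any $x\in\widetilde Y$, put
\[ \ell_Y(g)=\lim_{k\to\infty}\frac{d_Y(x,g^kx)}{k}. \]

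Consider two distinct lifted edges of one sheet, at distance $t$ from each other. The translations along them generate a non-elementary discrete group. Each moves the midpoint of their common perpendicular by a distance $u$ with $\sinh(u/2)=\cosh(t/2)\sinh(\lambda/2)$. By the Margulis lemma, $u$ is bounded below by a universal constant. So for small $\lambda$,
\begin{equation}\label{far}
 t\geq L:=\log(1/\lambda).
\end{equation}
We take $\lambda$ so small that $L\geq L_0$ and $1-c/L\geq e^{-\epsilon}$.

\noindent{\bf Step 2:} {\it Thickening $Y$ to a given marked type}

Let $h:M\to M'$ represent $a\in\mathcal A(M)$, and put it in the form given by Theorem 1. Use $h$ to identify the pages of $M$ with their images in $M'$. Fix a component $V$ of $\V$, with invariants $n$ and $q$, and let $V'$ be the corresponding solid torus of $M'$.

The map $h:V\to V'$ is a homotopy equivalence and a homeomorphism on frontiers, so it is a homotopy equivalence relative to the frontier. Hence there is a map $\pi_{V'}:V'\to Z_V$ such that $\pi_{V'}\circ h$ is homotopic to $\pi_V$ relative to the frontier. These maps and the $\pi_W$ define $\pi':M'\to Y$, with $\pi'\circ h\simeq\pi$.

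We may take $\pi_{V'}$ to be a fibration by meridian discs. To see this, start with such a fibration $\pi_0$, homotopic to $\pi_{V'}$, whose fibres meet each frontier annulus in $q$ spanning arcs. After an isotopy, $\pi_0=\pi_{V'}$ on the frontier. Their difference then lifts to a real function which equals $k_A\lambda/q$, with $k_A\in\mathbb Z$, on each frontier annulus $A$. Consider an isotopy of $V'$ that slides $A$ along itself through $1/q$ of a full turn and fixes the other frontier annuli. Composing $\pi_0$ with its final map leaves the values on the frontier unchanged and changes $k_A$ by $\pm1$. So we can make every $k_A$ zero. Then $\pi_0$ is homotopic to $\pi_{V'}$ relative to the frontier, as required.

The frontier meets a fibre in $nq$ arcs, and the monodromy permutes them as a rotation through $2\pi p/q$ does, for some $p$ prime to $q$. For $r>0$, let $T_V$ be the quotient of the closed $r$-neighbourhood of a line in $\HH$ by the screw motion of length $\lambda/q$ and angle $2\pi p/q$. Identify its core with $Z_V$, so that nearest point projection makes it a disc bundle over $Z_V$. There is a bundle isomorphism $V'\to T_V$ taking the frontier annuli to strips parallel to the core. We can arrange that the lifts of these strips are centred at $nq$ equally spaced angles.

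Now choose $r$ small, and then $r'>0$ much smaller. For each page put
\[ W^*=\{x\in N_W:\ d(x,C_W)\leq r',\ \ d(x,e_A)\geq r\ \text{ for every edge } e_A\}. \]
This manifold is homeomorphic to $W$, compatibly with $\pi_W$. An annulus $A$ of $P$ corresponds to a strip $A^*$ on the boundary of the $r$-tube about $e_A$. The strip is parallel to $e_A$ and has angular width less than $2\delta=\theta$.

In $M'$, the annulus $A$ is glued to $\partial V'$ by a map of interval bundles covering the local isometry $e_A\to Z_V$. Such a map is determined, up to fibrewise isotopy, by its effect on the orientation of the fibres. So we may realize it by an isometric embedding $A^*\to\partial T_V$ that matches the centre lines of the strips. The images are disjoint, since the centre lines are at least $2\theta$ apart in angle.

Making these gluings produces a hyperbolic manifold with corners $K$, homeomorphic to $M'$. We orient it as $M'$ is oriented; this may reverse the original orientations of some pages. Each wedge of $C_W$ continues inside $T_V$ down to the core. Thus $K$ contains an isometric copy of $Y$ in its interior, and the homeomorphism $M'\to K$ is homotopic to $\pi'$ followed by the inclusion. As $r$ and $r'$ decrease, with the positions of the wedges fixed, these manifolds form a basis of neighbourhoods of $Y$.

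Let $\rho_a:\Gamma\to PSL_2(\mathbb C)$ be the holonomy of $K$, and let $\phi:\widetilde Y\to\HH$ be the restriction of the developing map. It is $\rho_a$-equivariant and $1$-Lipschitz, and it is an isometric embedding on each sheet. Two distinct sheets along a common line are sent into wedges about its image which are separated by an angle at least $2\theta-\delta\geq\theta$.

\noindent{\bf Step 3:} {\it Comparing lengths}

Let $x\neq y$ be points of $\widetilde Y$. Take a shortest chain of sheets $C_0,\dots,C_k$ with $x\in C_0$ and $y\in C_k$, in which $C_{i-1}$ and $C_i$ share a line $E_i$. The lines $E_i$ are distinct, $x\notin E_1$ and $y\notin E_k$. Every path from $x$ to $y$ crosses them in order. So there are points $p_i\in E_i$ such that, with $p_0=x$ and $p_{k+1}=y$,
\[ d_Y(x,y)=\sum_{i=0}^k d(\phi p_i,\phi p_{i+1}), \]
and these points minimize the sum. By (\ref{far}), the terms with $1\leq i\leq k-1$ are at least $L$. In particular $k\leq d_Y(x,y)/L+1$.

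Let $v$ and $w$ be the unit vectors at $\phi p_i$ pointing to $\phi p_{i-1}$ and $\phi p_{i+1}$. By minimality, their components along $\phi E_i$ are opposite, say $\pm\cos\psi$. Their normal components point into the wedges of different sheets, and so make an angle $\beta\geq\theta$. Therefore
\[ \langle v,w\rangle=-\cos^2\psi+\sin^2\psi\cos\beta\leq\cos\beta\leq\cos\theta. \]
So Lemma 1 applies to $\phi p_0,\dots,\phi p_{k+1}$. It shows that $\phi$ is injective and that
\[ (1-c/L)\,d_Y(x,y)-c\ \leq\ d(\phi x,\phi y)\ \leq\ d_Y(x,y). \]
The torsion-free group $\Gamma$ acts properly and co-compactly on $\widetilde Y$. Hence $\rho_a$ is faithful and convex co-compact. Putting $y=g^kx$, dividing by $k$ and letting $k\to\infty$, we obtain
\begin{equation}\label{len}
 e^{-\epsilon}\,\ell_Y(g)\leq\ell_{\rho_a}(g)\leq\ell_Y(g)\qquad\text{for all }g\in\Gamma.
\end{equation}

\noindent{\bf Step 4:} {\it The marked type}

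The developing map descends to an orientation preserving local isometry $K\to N_{\rho_a}$ which is a homotopy equivalence. It is injective on the compact set $Y$ by Step 3, and hence on a neighbourhood of $Y$. After decreasing $r$ and $r'$, it therefore embeds $K$ as a compact core of $N_{\rho_a}$. The marking of this core is $\pi\simeq\pi'\circ h$, so $\Theta(\rho_a)=[(M',h)]=a$.

The marked space $Y$ was chosen before $a$. So (\ref{len}) gives $D(\rho_a,\rho_b)\leq\epsilon$ for all $a$ and $b$. $\Box$

\medskip
\noindent{\bf IV: The proof of Theorem B}

We first change the markings so that the two structures converge, which shows that they have the same topology. A boundary component may recede to infinity in this limit. We therefore make a second change of marking for each boundary component, in order to compare the conformal boundaries.

\noindent{\bf Lemma 3.} {\it Let $\rho_n\in CC(\Gamma)$ satisfy $\sys(\rho_n)\geq s>0$. There are automorphisms $\alpha_n$ of $\Gamma$ such that $\rho_n\circ\alpha_n$ has a convergent subsequence in $AH(\Gamma)$. The limit has no parabolics.}

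\noindent{\bf Proof.} Throughout, ``bounded'' means bounded independently of $n$. Say that a subgroup is bounded if a fixed finite generating set moves some point of $\HH$ a bounded distance. By Theorem 2, the groups of the solid tori and of the pages other than $I$-bundles are bounded.

Let $W$ be an $I$-bundle page over $F$. Spinning a triangulation about $\partial F$, or about a simple closed curve if $F$ is closed, gives a pleated surface $F\to N_{\rho_n}$ in the given homotopy class. This is a $1$-Lipschitz map from a hyperbolic metric on $F$, and it takes $\partial F$ isometrically to closed geodesics. The metric has bounded boundary lengths by Theorem 2, and it has no closed geodesic shorter than $s$. By Mumford's compactness theorem, $\pi_1(W)$ becomes bounded after we precompose with a suitable homeomorphism of $F$ fixing $\partial F$. This extends to a homeomorphism of $M$ supported in $W$. So we may assume that the groups of all pages and solid tori are bounded.

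In each page and each solid torus, choose a base point and finitely many loops generating the fundamental group. For each frontier annulus $A$, join the two adjacent base points by an arc which crosses $A$ once and meets no other frontier annulus. The loops and arcs form a connected graph that carries $\Gamma$. Choose maps $M\to N_{\rho_n}$ inducing $\rho_n$ under which the loops have bounded length.

The image of the arc across $A$ lifts to a path between points $x,y\in\HH$. Let $\gamma$ be the isometry corresponding to the core of $A$. It is a fixed word in the loops at either end, so it moves $x$ and $y$ a bounded distance. Its translation length is at least $s$, so $x$ and $y$ lie a bounded distance from its axis. Its translation length is also bounded above, so $d(x,\gamma^ky)$ is bounded for a suitable $k$. Precomposing with a power of the Dehn twist along $A$ replaces $y$ by $\gamma^ky$, and affects no other loop or arc.

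Do this for every $A$ and straighten the arcs. The whole graph now has an image of bounded length, so a subsequence of the representations converges up to conjugacy. The limit is discrete and faithful by the theorem of Chuckrow and J\o rgensen. All its non-trivial elements have translation length at least $s$. $\Box$

\noindent{\bf Lemma 4.} {\it Let $G$ be the fundamental group of an admissible manifold. Suppose that $\rho_n,\rho_n'\in CC(G)$, that $\rho_n\to\rho$ in $AH(G)$, and that $D(\rho_n,\rho_n')\to0$. Then a subsequence of $\rho_n'$ converges to $\rho$ or to $\bar\rho$.}

\noindent{\bf Proof.} For each $g$ we have $\ell_{\rho_n'}(g)\to\ell_\rho(g)$, so the trace of $\rho_n'(g)$ is bounded. Since $AH(G)$ is closed in the character variety, a subsequence converges in $AH(G)$. Its limit has the same lengths as $\rho$, and Theorem 3 applies. $\Box$

\noindent{\bf Lemma 5.} {\it Let $Q_n=Q(X_n,X_n^*)$ and $Q_n'=Q(Y_n,Y_n^*)$ be quasifuchsian representations of $\pi_1(S)$, with $\sys(Q_n)\geq s>0$ and $D(Q_n,Q_n')\to0$. Along a subsequence, either}
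\[ d_T(X_n,Y_n)+d_T(X_n^*,Y_n^*)\to0\qquad\text{\it or}\qquad d_T(X_n,Y_n^*)+d_T(X_n^*,Y_n)\to0. \]

\noindent{\bf Proof.} It suffices to show that the Hausdorff distance between $\{X_n,X_n^*\}$ and $\{Y_n,Y_n^*\}$ tends to zero. For large $n$ we have $\sys(Q_n')\geq s/2$, so the four surfaces play symmetric roles. It is therefore enough to find a subsequence along which $X_n$ is asymptotic to $Y_n$ or to $Y_n^*$.

By Bers' inequality \cite{Be}, lengths in $Q_n$ are at most twice the corresponding lengths on $X_n$. So $X_n$ has no closed geodesic shorter than $s/2$. Change the markings of $Q_n$ and $Q_n'$ by the same mapping class, and pass to a subsequence, so that $X_n\to X$ in $\mathcal T(S)$. By the compactness of normalized univalent maps, as in \cite{Be}, a further subsequence of $Q_n$ converges to some $\sigma$. Moreover the domain of discontinuity of $\sigma$ has an invariant, simply connected component with quotient $X$. The limit has no parabolics.

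By Lemma 4 we may assume that $Q_n'$ converges to $\sigma$ or to $\bar\sigma$. In either case the limit has an invariant, simply connected component $\Omega$ whose quotient is the marked hyperbolic surface $X$. Fix $z\in\Omega$. By Theorem 4 the limit sets converge. So the components $\Omega_n$ containing $z$ of the domains of discontinuity of $Q_n'$ converge to $\Omega$ in the sense of Carath\'eodory. The Riemann maps normalized at $z$ then converge, and so do the Fuchsian representations that they define. Hence $\Omega_n/Q_n'\to X$ in $\mathcal T(S)$. This quotient is $Y_n$ or $Y_n^*$. $\Box$

\noindent{\bf Proof of Theorem B.} Suppose that the theorem fails for some $s$ and $\eta$. Then there are $\rho_n,\rho_n'\in CC(\Gamma)$ with $\sys(\rho_n)\geq s$ and $D(\rho_n,\rho_n')\to0$, for which no diffeomorphism of the required kind exists. These conditions are unchanged if we precompose both representations with one automorphism, or replace $\rho_n'$ by its mirror image. By Lemmas 3 and 4 we may therefore assume that $\rho_n$ and $\rho_n'$ converge to the same $\rho\in AH(\Gamma)$, which has no parabolics.

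By Theorem 4, $\Theta(\rho_n)=\Theta(\rho)=\Theta(\rho_n')$ for large $n$. Let $M_0$ represent this type. Use it to identify $N_{\rho_n}$ and $N_{\rho_n'}$, with their conformal boundaries attached, preserving markings and orientations.

Let $S$ be a component of $\partial M_0$, and let $X_n,Y_n\in\mathcal T(S)$ be its two conformal structures. Since $S$ is incompressible, the restrictions of $\rho_n$ and $\rho_n'$ to $\pi_1(S)$ are quasifuchsian. They have the form $Q_n=Q(X_n,X_n^*)$ and $Q_n'=Q(Y_n,Y_n^*)$. Both converge to the restriction $\sigma$ of $\rho$. We claim that $d_T(X_n,Y_n)\to0$ along a subsequence.

Lemma 5 gives this unless its second alternative holds. In that case $Q_n'$ is quasiconformally conjugate to the mirror image of $Q_n$, with dilatation tending to $1$. The conjugating maps respect the attracting fixed points of three fixed elements with distinct axes, and these points have distinct limits. So a subsequence of the maps converges to a M\"obius transformation, and $\sigma=\bar\sigma$.

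Some orientation reversing isometry therefore commutes with every element of the image of $\sigma$. It fixes the limit set pointwise, so the limit set lies in a circle. A discrete faithful action of $\pi_1(S)$ on a hyperbolic plane has quotient homeomorphic to $S$, so $\sigma=Q(Z,Z)$ for some $Z\in\mathcal T(S)$. Simultaneous uniformization is a homeomorphism onto an open set of representations. Hence $X_n\to Z$ and $Y_n\to Z$, which proves the claim.

Treating the finitely many boundary components in turn, we obtain a subsequence along which the conformal boundaries are $K_n$-quasiconformally equivalent, in the right homotopy class, with $K_n\to1$. Theorem 5 gives a $K_n^{3/2}$-bi-Lipschitz diffeomorphism inducing $\rho_n'\circ\rho_n^{-1}$. For large $n$ this is a contradiction. $\Box$

\medskip
Theorem A can also be expressed in terms of maps. Gu\'eritaud and Kassel \cite{GK} proved that if $\rho,\rho'\in CC(\Gamma)$ and $\ell_{\rho'}\leq\kappa\,\ell_\rho$ with $\kappa\geq1$, then $\rho'\circ\rho^{-1}$ is induced by a $\kappa$-Lipschitz map $N_\rho\to N_{\rho'}$. Applying this in both directions gives the following.

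\noindent{\bf Corollary C.} {\it Let $h:M\to M'$ be a homotopy equivalence of admissible manifolds and let $\epsilon>0$. The interiors of $M$ and $M'$ have convex co-compact hyperbolic metrics for which both $h$ and its homotopy inverse are homotopic to $(1+\epsilon)$-Lipschitz maps.}

Two questions remain. How quickly does $\epsilon(M,s,\eta)$ in Theorem B decay as $s\to0$? And when the boundary of $M$ is compressible, which pairs of components of $CC(\Gamma)$ are at distance zero?

\end{document}
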